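# Weighing Timed Regular Languages up to a Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timed language observed with precision $\varepsilon$ carries a certain number of bits per time unit, called its bandwidth. For normal timed automata, Asarin, Degorre, Dima and Jacobo Inclán determined it up to an error $o(\log\frac1\varepsilon)$. We determine it up to $O(1)$. It equals a finite sum $\alpha\log\frac1\varepsilon-\beta_2\log\log\frac1\varepsilon-\beta_3\log\log\log\frac1\varepsilon-\cdots$, whose coefficients are rational and computable in polynomial space, and we characterize the sums that occur. The coefficients come from a tower of weighted graphs, each refining the optimal cycles of the previous one. Nondeterminism and silent transitions are allowed. The method also gives the exact bandwidth of nondeterministic meager automata.

**Keywords:** timed automata · bandwidth · entropy · partial orders · factorization forests

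## 1 Introduction

The information content of a regular language is measured by the growth rate of its number of words [9]. Timed words cannot be counted, but their observations with precision $\varepsilon$ can. The resulting number of bits per time unit is the *bandwidth*, introduced in [11] for the purposes of channel coding.

Asarin, Degorre, Dima and Jacobo Inclán [4] showed that a timed automaton without silent transitions is of one of three kinds:

- **meager**, with bandwidth $O(1)$;
- **normal**, with bandwidth $\Theta(\log\frac1\varepsilon)$;
- **obese**, with bandwidth $\Theta(\frac1\varepsilon)$.

They then computed the leading term for deterministic meager automata [5], for obese automata [6], and for normal automata [7]. In the last case they obtain $\alpha\log\frac1\varepsilon+o(\log\frac1\varepsilon)$, where $\alpha$ is the best reward-to-cost ratio of a finite graph. Their upper bound has a constant error, but their lower bound does not. They leave open the nondeterministic meager case and the treatment of silent transitions.

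This paper identifies every unbounded term. Write $\log^{(j)}$ for the $j$-fold iterate of the base 2 logarithm. We prove that the bandwidth of a normal automaton with $n$ clocks is

$$\alpha\log\frac1\varepsilon-\sum_{j=2}^{2n+3}\beta_j\log^{(j)}\frac1\varepsilon+O(1),\qquad \beta_j\ge0,\quad \sum_j\beta_j\le\alpha, \tag{1}$$

with computable rational coefficients. Conversely, every finite rational sequence satisfying these inequalities, with $\alpha>0$, comes from some automaton. We also settle the nondeterministic meager case. These results, and the division into three classes, hold with silent transitions.

From [7] we take the idea of refining states by the cycles that can reset them, and that of alternating an optimal cycle with a resetting one. The use of Simon's theorem on orbit graphs [15] also comes from [4,7]. Two steps are new. The refinement is repeated on its own optimal cycles, and each repetition gives one coefficient of (1). For the matching upper bound, we estimate the entropy of a partial order along a factorization tree, losing only a constant per time unit. The proofs do not rely on the results of [4–7].

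Section 2 collects the tools, and Section 3 defines the bandwidth and reduces it to a counting problem. Section 4 presents the algorithm, the theorems and the main lemmas. Section 5 lists what remains open. The proofs are in the appendix.

## 2 Background

### 2.1 Timed words and automata

A *timed word* over $\Sigma$ is a sequence $(a_1,t_1)\dots(a_n,t_n)$ with $a_i\in\Sigma$ and $0\le t_1\le\dots\le t_n$. For a language $L$, let $L_T$ be the set of its words with all dates at most $T$.

We use timed automata (TA) [1] in the form of [7]. There is a finite set $X$ of clocks, and constraints are conjunctions of atoms $x\sim b$ and $x\sim y+b$ with $b\in\mathbb N$. Each edge has a label, a guard and a set of clocks to reset. Each location has a starting, an initial and a final constraint. An accepting run begins at date 0 under the initial constraint, meets the starting constraint of every location it enters, and meets the final constraint after its last edge.

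We also allow *silent* edges, which write nothing. The other edges are *visible*. Throughout, $\mathcal A$ is a TA with language $L\ne\emptyset$ and largest constant $M$, and $K=\#X+1$. Implied constants depend only on $\mathcal A$, unless a subscript says otherwise.

The *phase* of a date $t$ is its fractional part $\{t\}$. For an increasing bijection $f$ of $[0,1)$, the *retiming* $t\mapsto\lfloor t\rfloor+f(\{t\})$ preserves all comparisons $t-t'\sim b$. It therefore preserves accepting runs, where initial clock values are viewed as resets at nonpositive dates.

### 2.2 Simon's theorem

**Theorem 1 (Simon [16]; see [14]).** *For each finite semigroup there is $H$ with the following property. Every nonempty sequence of its elements is the sequence of leaves of a tree of height at most $H$, in which each node has the product of its leaves as value, and each internal node has either two children or children that all have the same idempotent value.*

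### 2.3 Optimal reward-to-cost ratio

Consider a finite graph whose edges have a reward $r$ and a cost $c$ in $\{0,1\}$, both added along paths. A *cycle* is a nonempty closed path, not necessarily simple. The *ratio* of the graph is the least $\alpha\ge0$ such that $r\le\alpha c$ on all cycles, or $\infty$ if there is none. An edge is *critical* if it lies on a cycle with $r=\alpha c$.

**Lemma 1.** *A finite ratio $\alpha$ is rational, and the following hold.*

- (a) *Every cycle of critical edges has $r=\alpha c$. If the graph has a cycle of positive cost, it has one made of critical edges.*
- (b) *For some $\eta>0$, every cycle with $d$ occurrences of non-critical edges has $r\le\alpha c-\eta d$.*
- (c) *Every path has $r\le\alpha c+O(1)$.*

### 2.4 Entropy of partial orders

For a finite poset $Q$, put

$$\kappa(Q)=\min\Big\{\sum_{p\in Q}\log\frac1{y_p}\ :\ y_p>0,\ \sum_{p\in A}y_p\le1\text{ for every antichain }A\Big\}.$$

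This is $\#Q$ times the Körner entropy of the incomparability graph, as used by Kahn and Kim [12]. Let $\Omega(Q,N)$ be the number of weakly order-preserving maps $Q\to\{0,\dots,N-1\}$. The following facts are standard in substance [12,17].

**Lemma 2.**

- (a) $\log\Omega(Q,N)\le\kappa(Q)+\#Q+N$.
- (b) *If $Q$ is partitioned into $Q_1,\dots,Q_m$, then $\kappa(Q)\le\sum_i\kappa(Q_i)+\#Q\log m$.*
- (c) *If positive numbers $z_p$ have sum at most 1 on every chain, there are open intervals $J_p\subseteq(0,1)$ of length $z_p$ such that $J_p$ lies below $J_q$ whenever $p<q$.*

## 3 Measuring timed regular languages

### 3.1 Bandwidth and problem statement

The pseudo-distance of [2] between two timed words is the infimum of those $\varepsilon$ for which every event of either word has an event of the other, with the same letter, at most $\varepsilon$ away.

Following [13], let $\mathcal C_\varepsilon(L_T)$ be the logarithm of the largest size of a subset of $L_T$ with pairwise distances greater than $\varepsilon$. Let $\mathcal H_\varepsilon(L_T)$ be the logarithm of the least number of closed $\varepsilon$-balls, with arbitrary centres, that cover $L_T$. The *capacitive* and *entropic bandwidths* are

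$$\mathcal{BC}_\varepsilon=\limsup_{T\to\infty}\frac{\mathcal C_\varepsilon(L_T)}T,\qquad \mathcal{BH}_\varepsilon=\limsup_{T\to\infty}\frac{\mathcal H_\varepsilon(L_T)}T .$$

**Main Problem.** *Given a normal TA, compute both bandwidths up to a bounded error as $\varepsilon\to0$.*

No formula common to both can be more precise. For one freely placed event per time unit, their difference tends to 1.

### 3.2 Counting observations

The *$N$-observation* $\mathrm{obs}_N(w)$ of a timed word $w$ is the set of pairs $(a,\lfloor Nt\rfloor)$, where $(a,t)$ is an event of $w$. Put

$$h_N=\limsup_{T\to\infty}\frac1T\log\#\mathrm{obs}_N(L_T).$$

**Lemma 3.** *If $1\le N<1/\varepsilon\le N+1$, then $h_N\le\mathcal{BC}_\varepsilon\le\mathcal{BH}_{\varepsilon/2}\le h_{N+1}$.*

In particular $h_N$ is nondecreasing, and it suffices to estimate it.

## 4 Bandwidth computation for normal automata

### 4.1 Informal discussion

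Take a single loop with guard $2<x<3$ that resets $x$. Its leading term is $\frac12\log N$. To approach two time units per event, the delays must be close to 2. The phases then increase, and must occasionally restart.

A sequence of $n$ increasing phases shares the unit interval, so each phase loses about $\log n$ bits. A restart wastes time worth $\Theta(\log N)$ bits. The best compromise is $n\approx\log N$, with a loss of $\log\log N$ bits per event.

Now suppose that a restart also carries a phase, and that these phases must increase in their turn. A restart then wastes only $\log\log N$ bits. It can be afforded every $\log\log N$ steps, and the loss falls to $\log\log\log N$. Further nesting gives further logarithms. The constructions below detect this nesting in an arbitrary automaton.

### 4.2 Pre-processing the timed automaton

We use a region construction that treats phases as register contents, as in [10]. Its ticks play the role of the heartbeat of [6,7].

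A *configuration* consists of a location, the current date $t$, and the date $t_x$ of the last reset of each clock $x$. We cut runs into two kinds of *steps*:

- a *tick* moves $t$ to $\lfloor t\rfloor+1$;
- a *transition* moves $t$ to some $t'\ge t$ with the same integer part, and takes an edge of $\mathcal A$.

The *slots* of a configuration are the distinct nonzero numbers among $\{t\}$ and the $\{t_x\}$. There are at most $K$ of them. A slot is *seen* if a visible transition has been taken at that phase since it last became a slot.

**Construction 4 (Phase graph).** The *type* of a configuration records:

- its location, and whether the last step was a tick;
- the order, with equalities, of $0$, $\{t\}$ and the $\{t_x\}$, and which slots are seen;
- the integers $\min(M+1,\lfloor t\rfloor-\lfloor t_x\rfloor)$, and the truth values of the two-clock atoms of $\mathcal A$.

The type of a step records the type of its source, the tick or edge taken, and the position of the new phase relative to 0 and to the slots. The vertices and edges of $\Gamma_0$ are the types of the configurations and steps that occur in accepting runs. Ticks have cost 1 and transitions have cost 0. An edge is *marked* if it is visible and its phase is neither 0 nor an already seen slot.

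A path $\pi$ of $\Gamma_0$ defines a poset $P(\pi)$. Its elements, called *variables*, are the slots of the successive vertices, two slots being identified when a step keeps their phase. Each step linearly orders the slots of its source together with its new phase, if nonzero. These orders generate the order of $P(\pi)$. (Order polytopes are linked with timed languages in [8].)

The variable of a marked edge is the slot $\{t\}$ of its target. Distinct marked positions of $\pi$ have distinct variables, and these form a subposet $Q(\pi)$. We write $\kappa(\pi)$ for $\kappa(Q(\pi))$.

**Lemma 5.**

- (a) *If two comparable variables occur on opposite sides of a vertex of $\pi$, some slot of that vertex lies weakly between them. The poset of a factor of $\pi$ is an induced subposet of $P(\pi)$.*
- (b) *There is a path $\pi_-\pi\pi_+$, with $\pi_\pm$ of bounded length and depending only on the end vertices of $\pi$, with the following property. Every strictly increasing map from a subposet of $P(\pi)$ to $(0,1)$ gives the phases of these variables in some accepting run along that path.*

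The pairs $(\pi,g)$, where $g:P(\pi)\to\{0,\dots,N-1\}$ is weakly order-preserving, are the paths of a finite graph $\mathcal D_N$. Its vertices are the types together with the values of $g$ on their slots. We call $g(p)$ the *cell* of $p$, and give phase 0 the cell 0.

The observation of $(\pi,g)$ contains $(a,Nm+i)$ for each visible edge that has label $a$ and cell $i$ and is preceded by $m$ ticks. Let $Z_N(T)$ be the number of observations of cycles of $\mathcal D_N$ of cost at most $T$.

**Lemma 6.** *The limsup defining $h_N$ is a limit, and is the logarithm of a computable algebraic number. Moreover, $h_N=\limsup_T\frac1T\log(1+Z_N(T))$.*

### 4.3 Refining the automaton repeatedly

Add a bottom $\bot$ and a top $\top$ to the slots of each vertex. Let $p$ be a slot of the first vertex of $\pi$. Among the slots of the last vertex, let $U_\pi(p)$ be the least one that is $\ge p$, and $D_\pi(p)$ the greatest one that is $\le p$. Both maps are monotone, and we let them fix $\bot$ and $\top$.

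The *profile* $\mu(\pi)=(U_\pi,D_\pi)$ plays the role of Puri's orbit graph [15]. By Lemma 5(a), $\mu(\pi\pi')=\mu(\pi)\mu(\pi')$, with maps composed from left to right. The orbits of a monotone self-map of a chain are monotone sequences. Hence the profile $s$ of a cycle satisfies $s^{K+1}=s^{K+2}$.

A slot $p$ is *free* for the profile $(U,D)$ of a cycle if $D(p)<p<U(p)$. This says that its copies at the two ends of the cycle are incomparable. By monotonicity, a slot that is free for $s$ is free for all powers of $s$.

A *system* is a finite graph $\Gamma$ with a graph morphism to $\Gamma_0$ and a set of marked edges, each lying above a marked edge of $\Gamma_0$. Its paths inherit costs, posets and profiles. In a system, $Q(\pi)$ and $\kappa(\pi)$ refer to the marks of that system.

**Construction 7 (Refinement).** The vertices of $\mathrm{Ref}(\Gamma)$ are the pairs $(v,e)$, where $e$ is the profile of a cycle of $\Gamma$ at $v$ and $e^2=e$. Above an edge $\delta:v\to v'$ there is an edge $(v,e)\to(v',e')$ whenever some path $w$ of $\Gamma$ from $v'$ to $v$ satisfies

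$$\mu(\delta w)=e,\qquad \mu(w\delta)=e'.$$

This edge has reward 1 if $\delta$ is marked and the slot of its variable is free for $e'$. Otherwise it has reward 0.

Thus the marked variables of a path of $\mathrm{Ref}(\Gamma)$ are either *rewarded* or *unrewarded*. A cycle at $(v,e)$ is *resetting* if its profile is $e$.

**Lemma 8.**

- (a) *Every cycle $u$ of $\Gamma$ lifts to a cycle $\hat u$ of $\mathrm{Ref}(\Gamma)$. The idempotent at each position is $s^{K+1}$, where $s$ is the profile of the rotation of $u$ that starts there. In particular, every vertex of $\mathrm{Ref}(\Gamma)$ has a resetting cycle.*
- (b) *Every cycle $u$ at $(v,e)$ satisfies $e\mu(u)=\mu(u)e=e$.*
- (c) *A cycle that has a resetting cycle as a factor is resetting.*

The next lemma is used in both bounds.

**Lemma 9.** *Let $\mathrm{Ref}(\Gamma)$ have at most $E$ edges, and let $u_1\cdots u_n$ be a concatenation of resetting cycles. A chain contains rewarded variables from at most $2E$ of the $u_i$. An antichain contains unrewarded marked variables from at most $2E$ of the $u_i$.*

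**Construction 10 (Tower).** For $j\ge1$, let $G_j=\mathrm{Ref}(\Gamma_{j-1})$, and let $\alpha_j$ be its ratio. If $\alpha_j$ is finite, let $\Gamma_j$ be the subgraph of critical edges of $G_j$. The marked edges of $\Gamma_1$ are its rewarded edges. For $j\ge2$, the marked edges of $\Gamma_j$ are all those above marked edges of $\Gamma_1$.

A vertex of $G_j$ has the form $(v,e_1,\dots,e_j)$. Put $k=2K+1=2\#X+3$.

**Lemma 11.** *If $0<\alpha_1<\infty$, then $\alpha_1\ge\alpha_2\ge\cdots\ge0$. Moreover, for some $j\le k$, the graph $G_j$ has a resetting cycle of positive cost made of critical edges.*

**Theorem 2.** *Let $\mathcal A$ be a TA, possibly nondeterministic and with silent transitions.*

- *If $\alpha_1=0$, then $\mathcal A$ is meager, and $\mathcal{BC}_\varepsilon=\mathcal{BH}_{\varepsilon/2}=h_{K+1}$ for all $\varepsilon<1/(K+1)$. This value is the logarithm of a computable algebraic number.*
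- *If $\alpha_1=\infty$, then $\mathcal A$ is obese.*
- *Otherwise $\mathcal A$ is normal, and both $\mathcal{BC}_\varepsilon$ and $\mathcal{BH}_\varepsilon$ equal $\Phi(1/\varepsilon)+O(1)$, where*

$$\Phi(N)=\alpha_1\log N-\sum_{j=2}^k(\alpha_{j-1}-\alpha_j)\log^{(j)}N .$$

This is (1) with $\beta_j=\alpha_{j-1}-\alpha_j$. Since $\alpha_1$ is the leading coefficient, it equals the number $\alpha$ of [7].

**Corollary 12.** *The class of a TA and, if it is normal, the rationals $\alpha_1,\dots,\alpha_k$ are computable in polynomial space.*

Determining the class is already PSPACE-hard [4].

### 4.4 Examples of bandwidth computation

For the loop of Section 4.1, the differences between successive values of $\lfloor Nt\rfloor$ range freely over $2N,\dots,3N$, apart from the first one. Hence $\sum_{d=2N}^{3N}2^{-h_Nd/N}=1$. This gives $h_N2^{2h_N}=\Theta(N)$, that is,

$$h_N=\tfrac12\log N-\tfrac12\log\log N+O(1).$$

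For $j\ge2$, the *odometer* $\mathcal O_j$ displays $j-1$ phases $\theta_1,\dots,\theta_{j-1}$ in each time unit. At the start of a unit it announces an index $i\in\{0,\dots,j-1\}$. It keeps the phases of index less than $i$, weakly increases $\theta_i$ if $i\ge1$, and sets the phases of greater index to 0. Appendix D implements it with $j$ clocks, and shows by a direct count that

$$h_N(\mathcal O_j)=\log N-\log^{(j)}N+O(1). \tag{2}$$

So its tower has $\alpha_1=\dots=\alpha_{j-1}=1$ and $\alpha_j=0$. Combining odometers shows that (1) misses no constraint on the coefficients.

**Theorem 3.** *Let $\alpha>0$ and $\beta_2,\dots,\beta_m\ge0$ be rationals with $\sum_j\beta_j\le\alpha$. Some deterministic TA without silent transitions has both bandwidths equal to $\alpha\log\frac1\varepsilon-\sum_j\beta_j\log^{(j)}\frac1\varepsilon+O(1)$.*

### 4.5 Lower bound: coding with nested cycles

Information is encoded by giving each variable its own interval of phases.

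**Lemma 13.** *Let $\pi$ be a path of $\Gamma_0$ and $Q\subseteq Q(\pi)$. Let positive numbers $z_p$, $p\in Q$, have sum at most 1 on every chain. Then*

$$\log\#\mathrm{obs}_N(L_{c(\pi)+O(1)})\ge\sum_{p\in Q}\log(Nz_p)-2|\pi|-O(1).$$

We apply this to a path built from the cycle of Lemma 11. A resetting cycle of $G_i$ is inserted about every $\log^{(i)}N$ time units, for each lower level $i$.

**Proposition 14 (Lower bound).** *If $0<\alpha_1<\infty$, then $h_N\ge\Phi(N)-O(1)$.*

**Proposition 15.** *If $\alpha_1=\infty$, then $h_N=\Theta(N)$.*

### 4.6 Upper bound: factorizing and rescaling

Let $\Gamma$ be a system whose refinement has finite ratio $\alpha$, and let $\eta$ be given by Lemma 1(b) for that refinement. Call a path of $\Gamma$ *tight* if it has no marked edge or lifts to a path of critical edges of $\mathrm{Ref}(\Gamma)$. The *defect* $d(B)$ of a path $B$ is the least number of edges whose deletion cuts $B$ into tight pieces.

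**Lemma 16.** *Let $\pi=B_1\cdots B_n$ be a path of $\Gamma$. Suppose that each block is nonempty, has cost at most $m$, and has at most $m$ marked edges. Then*

$$\kappa(\pi)\le\sum_{i=1}^n\Big[\kappa(B_i)+\big(\alpha c(B_i)-\eta d(B_i)\big)\log n\Big]+O_\Gamma(mn).$$

Take a path of cost about $N$ and blocks of cost $\xi\log N$, with $\xi$ small. A defect then loses more through the factor $\log n$ than it can gain inside its block. This reduces scale $N$ in $\Gamma_j$ to scale $\log N$ in $\Gamma_{j+1}$. Accordingly, define

$$\Psi_k(N)=\alpha_k\log N,\qquad \Psi_j(N)=\alpha_j\log\frac N{\log N}+\Psi_{j+1}(\log N)\quad(j<k).$$

Expanding gives $\Psi_1=\Phi$. Each $\Psi_j$ is nonnegative for large $N$, and changes by $O(1)$ when $N$ is multiplied by a factor between two positive constants.

**Proposition 17.** *Let $0<\alpha_1<\infty$ and $1\le j<k$. For large $N$, every path $\pi$ of $\Gamma_j$ with $c(\pi)\le N$ satisfies $\kappa(\pi)\le c(\pi)\Psi_{j+1}(N)+O(N)$.*

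A run may have arbitrarily many events in one time unit. The next lemma shows that most of them occupy no new cell.

**Lemma 18.** *Let $(\pi,g)$ be a cycle of $\mathcal D_N$ at $(v,g_0)$. Every variable of $Q(\pi)$ that is unrewarded in $\hat\pi$ has its cell in the image of $g_0$.*

**Proposition 19 (Upper bound).** *If $0<\alpha_1<\infty$, then $h_N\le\Phi(N)+O(1)$.*

**Proposition 20.** *If $\alpha_1=0$, then $h_N=h_{K+1}$ for all $N\ge K+1$.*

Theorem 2 follows from Propositions 14, 15, 19 and 20, together with Lemmas 3 and 6.

## 5 Conclusions

### 5.1 Summary

The bandwidth of a TA that is not obese is now known up to an additive constant, with no assumption on the automaton. Modulo bounded functions, these bandwidths are exactly the nonnegative rational combinations of $\log\frac1\varepsilon$ and the functions $\log\frac1\varepsilon-\log^{(j)}\frac1\varepsilon$, $j\ge2$. For meager automata the constant is computed too.

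### 5.2 Perspectives

The following questions are not settled here.

- Does $h_N-\Phi(N)$ converge for every normal automaton? We prove only that it is bounded.
- What is the largest $j$ for which $\beta_j>0$ is possible with $n\ge2$ clocks? It lies between $n$ and $2n+3$.
- What is the leading coefficient of an obese automaton with silent transitions? We obtain only its order of growth.

## References

1. R. Alur, D. Dill. A theory of timed automata. *Theoret. Comput. Sci.* 126, 1994.
2. E. Asarin, N. Basset, A. Degorre. Distance on timed words and applications. FORMATS 2018.
3. D. Lind, B. Marcus. *An Introduction to Symbolic Dynamics and Coding.* Cambridge University Press, 1995.
4. E. Asarin, A. Degorre, C. Dima, B. Jacobo Inclán. Bandwidth of timed automata: 3 classes. FSTTCS 2023. arXiv:2310.01941.
5. Same authors. Computing the bandwidth of meager timed automata. CIAA 2024. arXiv:2406.12694.
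6. Same authors. Weighing obese timed languages. RP 2025. arXiv:2508.18133.
7. Same authors. Weighing timed regular languages: the final step (long version). arXiv, June 2026.
8. N. Basset. Counting and generating permutations using timed languages. LATIN 2014.
9. N. Chomsky, G. Miller. Finite state languages. *Inform. and Control* 1, 1958.
10. D. Figueira, P. Hofman, S. Lasota. Relating timed and register automata. *Math. Struct. Comput. Sci.* 26, 2016.
11. B. Jacobo Inclán, A. Degorre, E. Asarin. Bounded delay timed channel coding. FORMATS 2022.
12. J. Kahn, J. H. Kim. Entropy and sorting. *J. Comput. System Sci.* 51, 1995.
13. A. Kolmogorov, V. Tikhomirov. ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14, 1959.
14. M. Kufleitner. A proof of the factorization forest theorem. arXiv:0710.5130.
15. A. Puri. Dynamical properties of timed automata. *Discrete Event Dyn. Syst.* 10, 2000.
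16. I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.* 72, 1990.
17. R. Stanley. Two poset polytopes. *Discrete Comput. Geom.* 1, 1986.

## A Preliminaries

### A.1 On ratios, posets and observations

**Proof of Lemma 1.** A cycle decomposes into simple cycles, and a path into simple cycles and one simple path. This gives rationality, (c), and the second part of (a).

For (b), let $\eta$ be the least value of $(\alpha c-r)/\text{length}$ over the simple cycles that contain a non-critical edge. If there are none, take $\eta=1$.

Finally, let $u$ be a cycle of critical edges. Each of its edges has a return path with which it forms a cycle satisfying $r=\alpha c$. In reverse order, the return paths form a closed path $u'$. The values of $\alpha c-r$ on $u$ and $u'$ are nonnegative and add up to 0. ∎

**Proof of Lemma 2.** (a) For an order-preserving $g$, put $n_p=g(p)-\max_{q<p}g(q)$, with $\max\emptyset=0$. These nonnegative integers determine $g$. For each $t\in\{1,\dots,N-1\}$, the set $\{p:g(p)-n_p<t\le g(p)\}$ is an antichain. Hence optimal weights $y$ satisfy $\sum_py_pn_p\le N$. Since $1-2^{-y}\ge y/2$ on $[0,1]$,

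$$\Omega(Q,N)\le\sum_{n\in\mathbb N^Q}2^{N-\sum_py_pn_p}=2^N\prod_p\frac1{1-2^{-y_p}}\le2^N\prod_p\frac2{y_p}.$$

(b) Divide the optimal weights of each part by $m$.

(c) Take $J_p=(b_p-z_p,b_p)$, where $b_p$ is the largest weight of a chain with top $p$. ∎

**Proof of Lemma 3.** Fix $\xi>0$ with $(1-\xi)/N>\varepsilon$. For each observation of $L_T$, choose one word. Retime it so that each of its finitely many phases $\theta$ becomes $(\lfloor N\theta\rfloor+\xi\{N\theta\})/N$. The word stays in $L_T$ and keeps its observation. Two such words are at distance at least $(1-\xi)/N$, which proves the first inequality.

The second holds because an $\varepsilon/2$-ball contains at most one point of an $\varepsilon$-separated set.

For the third, move every event to the midpoint of its cell of length $1/(N+1)$. The resulting word is within $\varepsilon/2$ of the original, and depends only on its $(N+1)$-observation up to distance 0. ∎

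### A.2 On the phase graph

The type of a step determines whether it is enabled, and determines the type of its target. Indeed, a one-clock atom is decided by the truncated difference of integer parts and the order of two phases. A two-clock atom changes value only when one of its clocks is reset, and then becomes a one-clock or constant condition.

**Proof of Lemma 5.** Choosing the new phases one at a time in $(0,1)$ satisfies all the generating inequalities strictly. So $P(\pi)$ is a partial order.

(a) A sequence of generating inequalities can cross a vertex only through one of its slots. If it leaves a factor, it returns through the same end vertex. The slots of that vertex are linearly ordered, so the excursion can be replaced by one inequality.

(b) Let $\pi_-$ and $\pi_+$ be shortest paths from an initial type and to a final type. A strictly increasing map on a subposet extends to $P(\pi_-\pi\pi_+)$ one variable at a time: choose each value above the assigned smaller variables and below the assigned larger ones. Retime an initial configuration to give it the prescribed phases. By the remark above, all the steps can then be taken with their prescribed phases. ∎

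**Proof of Lemma 6.** A run with phases $\theta$ gives a path of $\mathcal D_N$, with $g=\lfloor N\theta\rfloor$. Conversely, every path $(\pi,g)$ arises in this way. Take $\theta=(g+\theta_0)/N$, where $\theta_0:P(\pi)\to(0,1)$ is strictly increasing, and apply Lemma 5(b).

Write an observation as a word with one letter in $2^{\Sigma\times\{0,\dots,N-1\}}$ per time unit, omitting trailing empty letters. The observations of $L$ form an effectively regular language. An automaton for it follows $\mathcal D_N$ from an initial to a final type and collects the pairs produced between ticks. The number of its words of length at most $T$ therefore has a limiting growth rate. This rate is 0 or the logarithm of the spectral radius of a trim deterministic automaton [3,9]. The first assertion follows.

A cycle at a fixed vertex, of cost at most $T$, is a factor of an accepting run of duration $T+O(1)$. The observation of the run and the cost of the cycle determine the observation of the cycle outside its first and last time units. Thus

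$$Z_N(T)\le O_N(T+1)\,\#\mathrm{obs}_N(L_{T+O(1)}).$$

Conversely, a word of $L_T$ has the observation of a path of $\mathcal D_N$ of cost at most $T$. Cutting repeatedly at the last visit to the current vertex splits this path into $O_N(1)$ cycles and edges. So a bound $Z_N(T)\le C2^{\lambda T}$ with $\lambda\ge0$ gives $\#\mathrm{obs}_N(L_T)\le\mathrm{poly}(T)\,2^{\lambda T}$. ∎

### A.3 On refinements

**Proof of Lemma 8.** (a) For consecutive rotations $\delta u'$ and $u'\delta$, use the witness $w=u'(\delta u')^K$. If $\mu(u)=e$ is idempotent, then $\hat u$ is a resetting cycle at $(v,e)$.

(b) Every path $u$ from $(v,e)$ to $(v',e')$ satisfies

$$e\mu(u)=\mu(u)e',\qquad \mu(u)s=e\ \text{ for some profile }s.$$

For one edge this follows from Construction 7. The first identity clearly passes to a concatenation $u_1u_2$. So does the second: if $e_1$ is the intermediate idempotent, then

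$$\mu(u_1u_2)s_2s_1=\mu(u_1)e_1s_1=e\mu(u_1)s_1=e.$$

For a cycle $u$, apply the second identity to $u^{K+1}$. It gives $e=\mu(u)^{K+1}s=\mu(u)^{K+2}s=\mu(u)e$. The first identity gives $e\mu(u)=\mu(u)e$.

(c) Let $u_1\sigma u_2$ be a cycle at $(v',e')$, with $\sigma$ resetting at $(v,e)$. Its profile is $\mu(u_1)e\mu(u_2)=e'\mu(u_1u_2)=e'$, by (b). ∎

**Proof of Lemma 9.** Choose one marked variable in each of more than $2E$ factors. Three of them come from the same edge of $\mathrm{Ref}(\Gamma)$, and two of these three are separated by a whole factor $u_i$. The path between the targets of these two occurrences is a cycle, and it is resetting by Lemma 8(c). Hence the two variables are incomparable exactly when the edge is rewarded. They are distinct, so both assertions follow. ∎

**Proof of Lemma 11.** Deleting the component $e_j$ maps $G_{j+1}$ to $G_j$, because witnesses in $\Gamma_j$ project to witnesses in $\Gamma_{j-1}$. This map preserves costs and does not decrease rewards. Hence $\alpha_{j+1}\le\alpha_j$.

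By Lemmas 1(a) and 8(a), every $\Gamma_j$ has a cycle of positive cost. Take such a cycle $u$ in $\Gamma_{2K+2}$, at $(v,e_1,\dots,e_{2K+2})$. Each $e_{j+1}$ is the profile of a cycle $\sigma$ of $\Gamma_j$ at $(v,e_1,\dots,e_j)$. By Lemma 8(b),

$$e_je_{j+1}=e_{j+1}e_j=e_j .$$

Suppose idempotent maps satisfy $ff'=f'f=f$. Then $\operatorname{im}f\subseteq\operatorname{im}f'$, and equal images force $f=f'$. Hence the sum $\#\operatorname{im}U+\#\operatorname{im}D$ strictly increases from $e_j$ to $e_{j+1}$, unless $e_j=e_{j+1}$.

This sum lies in $\{4,\dots,2K+4\}$, so $e_j=e_{j+1}$ for some $j\le2K+1$. The corresponding $\sigma$ is then resetting in $G_j$ and made of critical edges. The projection of $u$ to $\Gamma_j$, followed by $\sigma$, is the required cycle. ∎

## B Lower bound

### B.1 Case of finite $\alpha_1$

**Proof of Lemma 13.** Take the intervals $J_p$ of Lemma 2(c). Each meets at least $Nz_p$ of the intervals $[i/N,(i+1)/N)$. By Lemma 5(b), every choice of one point in each $J_p$ is realized by an accepting run along a fixed path.

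Let $t_p$ be the date of the marked step of $p$. We obtain at least $\prod_pNz_p$ different lists $(\lfloor Nt_p\rfloor)_{p\in Q}$, written in order of occurrence. Such a list is nondecreasing and has length at most $|\pi|$. Its entries are among the at most $|\pi|+O(1)$ integers that appear in the observation. So one observation accounts for at most $2^{2|\pi|+O(1)}$ lists. ∎

**Proof of Proposition 14.** Let $\pi_j$ be the cycle of Lemma 11, based at $(v,e_1,\dots,e_j)$. For $i<j$, fix a resetting cycle $\sigma_i$ of $G_i$ at $(v,e_1,\dots,e_i)$. Let $E$ bound the number of edges of $G_1,\dots,G_j$.

*The path.* Put $s_i=\log^{(i)}N$ for $1\le i<j$, and $s_j=1$. For $i=j,\dots,2$, define

$$n_i=\lceil s_{i-1}/s_i\rceil,\qquad \pi_{i-1}=\pi_i^{\,n_i}\sigma_{i-1},$$

where $\pi_i$ is projected to $\Gamma_{i-1}\subseteq G_{i-1}$. By Lemma 8(c), $\pi_i$ is a resetting cycle of $G_i$. Its length and its cost are $\Theta(s_i)$.

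By Lemma 1(a), its reward in $G_i$ is $\alpha_ic(\pi_i)-O(1)$, and there is no error term for $i=j$. For $i\ge2$ it projects to a cycle of $\Gamma_1$, so it has exactly $\alpha_1c(\pi_i)$ marked variables. Of these, $(\alpha_1-\alpha_i)c(\pi_i)+O(1)$ are unrewarded in $G_i$, again with no error term for $i=j$.

*The weights.* Consider $\pi_1^m$, of cost $T=mc(\pi_1)$, and let $Q$ be the set of its variables rewarded in $G_1$. Start with $z_p=1$. For each $i\ge2$, divide $z_p$ by $n_i$ if $p$ comes from one of the copies of $\pi_i$ and is unrewarded there in $G_i$.

Let $w_i$ be the largest weight of a chain of $Q$ within one copy of $\pi_i$, counting only the divisions at levels greater than $i$. Then $w_j=O(1)$. In $\pi_i^{n_i}$, the rewarded variables of a chain weigh at most $2Ew_i$, by Lemma 9. The unrewarded ones weigh at most $n_i\cdot w_i/n_i$. Hence

$$w_{i-1}\le(2E+1)w_i+|\sigma_{i-1}|.$$

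By Lemma 9 again, a chain of $Q$ in $\pi_1^m$ weighs at most $2Ew_1=O(1)$. After dividing all weights by a constant, we may apply Lemma 13.

*The count.* There are at most $T/c(\pi_i)=O(T/s_i)$ copies of $\pi_i$. For $i<j$, the $O(1)$ error in the reward of one copy is multiplied by $\log n_i=O(s_i)$, or by $\log N=s_1$ when $i=1$. All these errors total $O(T)$. Also $|\pi_1^m|=O(T)$. Letting $m\to\infty$, we get

$$h_N\ge\alpha_1\log N-\sum_{i=2}^j(\alpha_1-\alpha_i)\log\frac{s_{i-1}}{s_i}-O(1)
=\alpha_1\log N-\sum_{i=2}^j(\alpha_{i-1}-\alpha_i)\log^{(i)}N-O(1).$$

Since $j\le k$ and the $\alpha_i$ are nonincreasing, this is at least $\Phi(N)-O(1)$. ∎

### B.2 The obese case

**Proof of Proposition 15.** Clearly $h_N\le N\#\Sigma$. Take a cycle $u$ of $G_1$ with $c(u)=0<r(u)$, and a resetting cycle $\sigma$ at the same vertex. The cycle $\pi=u^n\sigma$ is resetting, and $n\le r(\pi)\le|\pi|\le Cn$ for a constant $C$.

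By Lemma 9, a chain in $\pi^m$ has at most $2ECn$ rewarded variables. Give each rewarded variable the weight $1/(2ECn)$. Let $n=\lfloor\xi N\rfloor$, with $\xi$ so small that $\log\frac1{2EC\xi}\ge2C+1$. Lemma 13 gives at least $2^{mn-O(1)}$ observations in time $mc(\sigma)+O(1)$. Hence $h_N\ge n/(c(\sigma)+1)$. ∎

## C Upper bound

### C.1 Factorization

**Proof of Lemma 16.** Map each block to the triple formed by its source in $\Gamma$, its profile and its target. With a zero for mismatched products, these triples generate a finite semigroup. Take the tree given by Theorem 1, and identify each node with its factor of $\pi$.

Let $\|u\|$ be the number of blocks below a node $u$. If $u$ has parent $w$, put $\lambda_u=\log(\|w\|/\|u\|)$. For every block $B$, these numbers telescope:

$$\sum_{u\supseteq B,\ u\ne\text{root}}\lambda_u=\log n. \tag{3}$$

If $w$ has two children $u_1,u_2$, then $\kappa(w)\le\kappa(u_1)+\kappa(u_2)+\#Q(w)$, by Lemma 2(b).

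Otherwise, the children $u$ of $w$ are cycles at one vertex with one idempotent profile. Their lifts $\hat u$ are resetting cycles at a common vertex. Take optimal weights for each $Q(u)$, and multiply those of the variables rewarded in $\hat u$ by $\|u\|/\|w\|$.

On an antichain of $Q(w)$, the rewarded variables now weigh at most $\sum_u\|u\|/\|w\|=1$. The unrewarded ones weigh at most $2E$, by Lemma 9. Dividing all weights by $2E+1$ gives

$$\kappa(w)\le\sum_u\big[\kappa(u)+r(\hat u)\lambda_u\big]+\#Q(w)\log(2E+1).$$

Let $\mathcal I$ be the set of children of the non-binary nodes. Adding these inequalities over the tree, whose height is bounded, gives

$$\kappa(\pi)\le\sum_B\kappa(B)+\sum_{u\in\mathcal I}r(\hat u)\lambda_u+O(mn). \tag{4}$$

Put $\varphi(B)=\alpha c(B)-\eta d(B)$. Deleting all the marked edges of $B$ shows that $d(B)\le m$, so $|\varphi(B)|=O(m)$.

For $u\in\mathcal I$, the cycle $\hat u$ has at least $d(B)$ non-critical edges above each block $B\subseteq u$. Lemma 1(b) therefore gives $r(\hat u)\le\sum_{B\subseteq u}\varphi(B)$.

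The two children of a binary node $w$ satisfy $\sum_u\|u\|\lambda_u\le\|w\|$, since a binary entropy is at most 1. So extending the sum $\sum_{u\in\mathcal I}\lambda_u\sum_{B\subseteq u}\varphi(B)$ to all non-root nodes changes it by $O(mn)$. By (3), the extended sum is $\sum_B\varphi(B)\log n$. Substituting in (4) proves the lemma. ∎

### C.2 Rescaling

By Lemma 1(c) for $G_1$, every path of a system $\Gamma_j$ with $j\ge1$ has $O(c+1)$ marked edges.

We first record a consequence of Proposition 17 for $\Gamma_j$. Let $\ell$ be large, and let $B$ be a path of cost at most $\ell$ with $O(\ell)$ marked edges. Suppose that deleting $d$ edges cuts it into pieces, each of which either is unmarked or has the cost and the marked poset of a path of $\Gamma_j$. Then

$$\kappa(B)\le c(B)\Psi_{j+1}(\ell)+C_1\ell(d+1), \tag{5}$$

with $C_1$ independent of $\ell$. To see this, apply Lemma 2(b) to the at most $2d+1$ pieces and deleted edges. Apply the proposition to each marked piece, and note that a singleton has $\kappa=0$.

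**Proof of Proposition 17.** We use downward induction on $j$. If $c(\pi)\le\sqrt N$, then $\kappa(\pi)\le\#Q(\pi)\log\#Q(\pi)=O(N)$, and there is nothing more to prove.

Otherwise, cut $\pi$ into $n=\lceil c(\pi)/\ell\rceil$ blocks of cost at most $\ell$, with $\ell$ chosen below. Apply Lemma 16 to $\Gamma_j$, with $\alpha=\alpha_{j+1}$ and $m=O(\ell)$.

For $j=k-1$, take $\ell=1$. Every block has $\kappa(B)=O(1)$, so $\kappa(\pi)\le\alpha_kc(\pi)\log N+O(N)$.

For $j<k-1$, the induction hypothesis gives (5) for $\Gamma_{j+1}$, with $d=d(B)$. Take $\ell=\lfloor\frac\eta{3C_1}\log N\rfloor$. For large $N$ we have $N^{1/3}\le n\le2N/\ell$, and hence $C_1\ell\le\eta\log n$. The terms containing defects then have a nonpositive sum. Thus

$$\kappa(\pi)\le c(\pi)\Big[\Psi_{j+2}(\ell)+\alpha_{j+1}\log\frac{2N}\ell\Big]+O(N)=c(\pi)\Psi_{j+1}(N)+O(N).\qquad∎$$

### C.3 Counting observations of cycles

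**Proof of Lemma 18.** Let $s$ be the profile of the rotation of $\pi$ that starts just after the marked step. The slot of the variable is not free for $s^{K+1}$, so it is not free for $s$. Its two copies in $\pi\pi$ are therefore comparable.

By Lemma 5(a), a slot of the middle vertex $v$ lies weakly between them. Repeating $g$ gives an order-preserving map on $P(\pi\pi)$, and this map takes the same value on both copies. So it takes that value on the slot of $v$ too. ∎

**Proof of Proposition 19.** Fix a vertex $(v,g_0)$ of $\mathcal D_N$, and consider a cycle $(\pi,g)$ there, of cost $T$. Let $Q=\{p_1,\dots,p_r\}$ be the variables rewarded in the cycle $\hat\pi$ of $G_1$, in order of occurrence. If $\hat\pi$ has $d$ occurrences of non-critical edges, then $r\le\alpha_1T-\eta d$.

*Step 1: the list $g(p_1),\dots,g(p_r)$ and $O(T+1)$ further bits determine the observation.*

For $0\le m\le T$, let $R_m$ consist of the $p_i$ that are marked in time unit $m$, together with those marked earlier that are still slots at the start of that unit. The latter form a subset of $R_{m-1}$ of size at most $K$. Hence $\sum_m\#R_m=O(T+1)$.

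To specify all the $R_m$, give the number of rewarded steps in each unit in unary, and one survival bit for each element of each $R_m$. This takes $O(T+1)$ bits.

The phase of a visible event is 0, or a slot of $v$, or a variable marked at that step or earlier. By Lemma 18, an event in unit $m$ therefore has its cell in $\{0\}\cup\operatorname{im}g_0\cup g(R_m)$. One bit for each unit, each letter and each of these candidates completes the description.

*Step 2: there are $2^{O(T+1)}$ possible orders on $p_1,\dots,p_r$.*

The order is determined by the target types of the $r$ rewarded edges and the profiles of the factors between consecutive targets. Each of these ranges over a fixed finite set, and $r=O(T)$.

*Step 3: for each such order, $\log\Omega(Q,N)\le T(\Phi(N)+O(1))+O(N)$.*

Regard the rewarded edges of $G_1$ as its marked edges, and let $C_1$ be the constant of (5) for $\Gamma_1$. Put $\ell=\lfloor\frac\eta{3C_1}\log N\rfloor$ and $n=\lceil N/\ell\rceil$.

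Cut $\hat\pi$ into at most $T/\ell+1$ blocks of cost at most $\ell$. Collect them into at most $T/N+2$ groups of at most $n$ blocks. An order-preserving map is determined by its restrictions to the groups. Apply Lemma 2(a,b) to each group, and then (5) to each block:

$$\begin{aligned}
\log\Omega(Q,N)&\le\sum_B\kappa(B)+r\log n+O(T+N)\\
&\le T\Psi_2(\ell)+C_1\ell d+(\alpha_1T-\eta d)\log n+O(T+N).
\end{aligned}$$

For large $N$ we have $C_1\ell\le\eta\log n$. Moreover, $\Psi_2(\ell)+\alpha_1\log n=\Phi(N)+O(1)$. This proves the claim.

The three steps give $\log(1+Z_N(T))\le T(\Phi(N)+O(1))+O_N(1)$. Lemma 6 concludes the proof. ∎

### C.4 The meager case

**Proof of Proposition 20.** If $\alpha_1=0$, no cycle of $G_1$ has a rewarded edge. By Lemma 18, every visible event of a cycle $(\pi,g)$ at $(v,g_0)$ has its cell in $Y=\{0\}\cup\operatorname{im}g_0$.

The map $f(i)=\#\{y\in Y:0<y\le i\}$ is nondecreasing, takes values in $\{0,\dots,K\}$, fixes 0, and is injective on $Y$. So $(\pi,f\circ g)$ is a cycle of $\mathcal D_{K+1}$. Together with $g_0$, its observation determines that of $(\pi,g)$.

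Thus $Z_N(T)\le O_N(1)\,Z_{K+1}(T)$, and Lemma 6 gives $h_N\le h_{K+1}$. The reverse inequality for $N\ge K+1$ follows from Lemma 3. ∎

## D Examples and complexity

**Proof of (2).** The automaton $\mathcal O_j$ has clocks $x_0,\dots,x_{j-1}$, initially 0. A round opens with a letter $b_i$, $0\le i<j$, which has guard $x_0=1$ and resets $x_0$. The first round opens instead with $b_0$ at date 0.

Then each of the letters $c_1,\dots,c_{j-1}$ occurs once, in any order, while $x_0<1$. The letter $c_l$ resets $x_l$, and has the additional guard

$$x_l=1\ \text{ if }l<i,\qquad x_l\ge1\ \text{ if }l=i,\qquad x_0=0\ \text{ if }l>i.$$

Locations remember $i$ and the letters already read, and are accepting when the round is complete. This automaton is deterministic. Its $N$-observations correspond bijectively to the histories of the same odometer with digits in $\{0,\dots,N-1\}$.

Let $W_i(t)$ count, by length, the sequences of moves of index at least $i$, starting with the digits of index at least $i$ equal to 0. Then $W_j=1$. For $1\le i<j$, cutting at the $m$ moves of index $i$ gives

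$$W_i=\sum_{m\ge0}\binom{N+m-1}m t^mW_{i+1}^{m+1}=W_{i+1}(1-tW_{i+1})^{-N}.$$

All histories are counted by $\sum_{m\ge1}(tW_1)^m$, so $t=2^{-h_N}$ is the solution of $tW_1(t)=1$. At this point, the numbers $u_i=NtW_i(t)$ satisfy

$$u_1=N,\qquad u_i=u_{i+1}(1-u_{i+1}/N)^{-N},\qquad u_j=N2^{-h_N}.$$

It follows that $u_{i+1}e^{u_{i+1}}\le u_i\le N$. For large $N$ this gives $u_{i+1}\le N/2$, and hence $u_i\le e^{3u_{i+1}}$. So $u_{i+1}=\Theta(\log u_i)$, and $u_j=\Theta(\log^{(j-1)}N)$. This is (2). ∎

**Proof of Theorem 3.** Let $\mathcal O_1$ emit one letter at each integer date, and another at an arbitrary phase in each time unit. It has $h_N=\log N$.

Let $q$ be a common denominator of the coefficients. Interleave $q\beta_j$ copies of each $\mathcal O_j$ and $q(\alpha-\sum_j\beta_j)$ copies of $\mathcal O_1$, using disjoint alphabets and clocks. The product is deterministic. Its numbers of observations are the products of those of the factors. The rates $h_N$ are limits by Lemma 6, so they add up. By (2) and Lemma 3, the product has $q$ times the required bandwidth, up to $O(1)$.

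Now multiply all constants of the automaton by $q$. This stretches time by $q$, so it replaces $\mathcal{BC}_\varepsilon$ by $\mathcal{BC}_{\varepsilon/q}/q$, and likewise for $\mathcal{BH}$. Replacing $\varepsilon$ by $\varepsilon/q$ changes the expansion by $O(1)$. ∎

**Proof of Corollary 12.** For $j\le k$, the vertices and edges of $G_j$ have descriptions of polynomial size. Initial types are recognized by solving difference constraints, and the edges of $\Gamma_0$ by reachability among types.

Suppose we have a test for the edges of $\Gamma_{j-1}$. The vertices and edges of $G_j$ are recognized by guessing a path and maintaining its profile. The ratio and the critical edges of $G_j$ are determined by cycles no longer than its number of vertices. Such cycles can be guessed while their length, reward and cost are counted in binary.

By Savitch's theorem, the test for $\Gamma_j$ therefore needs only polynomial space in addition to that of the test for $\Gamma_{j-1}$. The polynomial does not depend on $j\le k$, and there are $k=2\#X+3$ levels. ∎
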